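\documentclass[1p,number,times]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs,enumerate}
\newcommand{\ad}{\overline{\rm d}}
\newcommand{\bomega}{{\rm b}\omega}
\newcommand{\TM}{{\rm TM}}
\newcommand{\ITM}{{\rm ITM}^e}
\newcommand{\wcol}{{\rm wcol}}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newproof{proof}{Proof}
\newproof{pfstrong}{Proof of Theorem~\ref{thm:strong}}
\newproof{pfweak}{Proof of Theorem~\ref{thm:weak}}
\newproof{pftm}{Proof of Theorem~\ref{thm:tm}}
\newproof{pfdepth}{Proof of Corollary~\ref{cor:depth}}
\newproof{pfradius}{Proof of Theorem~\ref{thm:radius}}
\newproof{pfpoly}{Proof of Theorem~\ref{thm:growth}(i)}
\newproof{pfexp}{Proof of Theorem~\ref{thm:growth}(ii)}

\begin{document}
\begin{frontmatter}
\title{$\chi_p$-bounded classes, one $p$ at a time}
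\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jiang, Ne\v set\v ril and Ossona de Mendez characterized the hereditary classes that are strongly, or weakly, $\chi_p$-bounded for all $p$ simultaneously. We characterize both properties for each single $p\geq 3$, in terms of induced subdivisions, and we show that the largest optimal binding functions are exponential in a power of the clique number. The main step is to determine which shallow topological minors control $\chi_p$. This answers a question of the same authors in the negative and gives its correct form. We also locate two thresholds for the weak coloring numbers: $\chi_p$ is bounded by a function of $\wcol_r$ if and only if $r\geq p$, and by a polynomial in $\wcol_r$ if and only if $r\geq 2^{p-1}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Following Gy\'arf\'as \cite{Gya}, a hereditary class of graphs is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number. The chromatic number is the first term of a sequence $\chi_1\leq\chi_2\leq\cdots$ introduced in \cite{NOtd}. A \emph{$\chi_p$-coloring} is a vertex coloring in which any $i\leq p$ color classes induce a graph of tree-depth at most $i$, and $\chi_p(G)$ is the least number of colors in such a coloring of $G$. Thus $\chi_2$ is the star chromatic number. All the $\chi_p$ are bounded on a class exactly when it has bounded expansion \cite{NOgrad}.

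Write $H^{(r)}$ for the graph obtained from $H$ by subdividing every edge $r$ times. Let $\TM_r(G)$ be the class of graphs $H$ such that $G$ has a subgraph obtained from $H$ by subdividing every edge at most $r$ times. Let $\ITM_r(G)$ be the class of graphs $H$ such that $H^{(r)}$ is an induced subgraph of $G$. For a class $\CC$, we let $\ITM_r(\CC)$ be the union of the $\ITM_r(G)$ over $G\in\CC$. The value of an invariant on a class is its supremum over the class, and $\ad$ denotes the average degree.

Jiang, Ne\v set\v ril and Ossona de Mendez \cite{JNO} call a hereditary class \emph{strongly $\chi_p$-bounded} if on this class $\chi_p(G)$ is bounded by a function of $\omega(G)$. They call it \emph{weakly $\chi_p$-bounded} if $\chi_p(G)$ is bounded by a function of $\omega(\TM_{p-1}(G))$. According to their structure theorems \cite[Theorems 2 and 3]{JNO}, a class $\CC$ is weakly $\chi_p$-bounded \emph{for every $p$} if and only if it is $\chi$-bounded and $\ad(\ITM_r(\CC))<\infty$ for every $r\geq1$. It is strongly $\chi_p$-bounded \emph{for every $p$} if and only if, in addition, it omits some complete bipartite graph.

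These theorems go through bounded expansion, and they do not tell which classes are $\chi_p$-bounded for a given $p$. We answer this question for every $p\geq3$. The relevant condition is
\begin{equation}
\ad(\ITM_r(\CC))<\infty\ \text{ for }1\leq r\leq p-2,\qquad\text{and}\qquad \chi(\ITM_{p-1}(\CC))<\infty. \tag{$\ast_p$}
\end{equation}

\begin{theorem}\label{thm:strong}
Fix $p\geq2$. For a hereditary class $\CC$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\CC$ is strongly $\chi_p$-bounded;
\item $\chi_p$ is bounded on the triangle-free graphs in $\CC$;
\item on $\CC$, both $\ad(\TM_{p-2}(G))$ and $\chi(\TM_{p-1}(G))$ are bounded by a function of $\omega(G)$;
\item there is a constant $c$ such that $\chi_p(G)\leq 2^{(\omega(G)+1)^c}$ for every $G\in\CC$.
\end{enumerate}
If $p\geq3$, they are also equivalent to:
\begin{enumerate}[\rm (i)]\setcounter{enumi}{4}
\item $\CC$ omits some complete bipartite graph and satisfies $(\ast_p)$.
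\end{enumerate}
\end{theorem}

For $p=1$, neither (ii) nor (iv) is equivalent to (i) \cite{CHMS,BDW}. We do not know whether (v) is equivalent to the other items when $p=2$.

In the next statement, $\bomega(G)$ is the largest $s$ such that $K_{s,s}$ is a subgraph of $G$.

\begin{theorem}\label{thm:weak}
Fix $p\geq3$. For a hereditary class $\CC$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\CC$ is weakly $\chi_p$-bounded;
\item $\CC$ satisfies $(\ast_p)$;
\item there is a constant $c$ such that $\chi_p(G)\leq 2^{(\bomega(G)+2)^c}$ for every $G\in\CC$.
\end{enumerate}
\end{theorem}

Letting $p$ range over all values gives back the two characterizations quoted above. The main step in both proofs concerns individual graphs, and is related to the problem that closes \cite{JNO}.

\begin{problem}[\cite{JNO}]\label{pb:JNO}
For each $p$, is $\chi_p(G)$ bounded by a function of $\chi(\TM_{p-1}(G))$?
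\end{problem}

For $p=2$ the answer is positive, by a theorem of Dvo\v r\'ak \cite{Dv08}. For $p\geq 3$ it is negative, and exactly one further parameter is needed.

\begin{theorem}\label{thm:tm}
For every $p\geq2$ there is a constant $c$ with the following property. Let $G$ be a graph with at least one edge, let $D=\ad(\TM_{p-2}(G))$ and let $h=\chi(\TM_{p-1}(G))$. Then
\[
\left(\frac{\max(D,h)}{2p}\right)^{1/(p+1)}\leq\ \chi_p(G)\ \leq\ h^{(D+2)^c}.
\]
If $p\geq3$, the upper bound also holds with $h=\max(2,\chi(\ITM_{p-1}(G)))$.
\end{theorem}

\begin{corollary}\label{cor:depth}
Let $p\geq2$. Then $\chi_p(G)$ is bounded by a function of $\chi(\TM_r(G))$ if and only if $r\geq 2p-3$.
\end{corollary}

We prove Theorem~\ref{thm:tm} by means of the weak coloring numbers $\wcol_r$ (see Section~\ref{sec:prelim}). Zhu \cite{Zhu} proved that $\chi_p(G)\leq\wcol_{2^{p-1}}(G)$. Recently, Li and Yang \cite{LY} showed that a linear radius suffices if more colors are allowed. They proved that if $\wcol_{2p}(G)\leq m$ then $G$ has a $p$-centered coloring with $((p+1)m)^m$ colors, and a $(p+1)$-centered coloring is a $\chi_p$-coloring. We need the smallest possible radius, which turns out to be $p$. We also show that Zhu's radius is the smallest one for which a polynomial bound exists.

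\begin{theorem}\label{thm:radius}
Fix $p\geq2$ and $r\geq1$, and let $f(m)=\sup\{\chi_p(G)\mid \wcol_r(G)\leq m\}$.
\begin{enumerate}[\rm (i)]
\item If $r<p$, then $f(m)=\infty$ for $m\geq p+1$.
\item If $p\leq r<2^{p-1}$, then $2^{\Omega(m^{1/(p-1)})}\leq f(m)\leq 2^{O(m^2\log m)}$ as $m\to\infty$.
\item {\rm (Zhu \cite{Zhu})} If $r\geq2^{p-1}$, then $f(m)=m$.
\end{enumerate}
\end{theorem}

Finally, we consider the growth of binding functions. The first item below is a short consequence of known results, notably those of Gir\~ao and Hunter \cite{GH}. The second shows that item (iv) of Theorem~\ref{thm:strong} is best possible for $p\geq3$.

\begin{theorem}\label{thm:growth}
\begin{enumerate}[\rm (i)]
\item Let $p\geq2$ and $q=2^{p-1}+1$. On every strongly $\chi_q$-bounded class, $\chi_p$ is bounded by a polynomial in $\omega$.
\item For every $p\geq3$ and $c\geq1$, some strongly $\chi_p$-bounded class contains graphs $G$ of arbitrarily large clique number with $\chi_p(G)\geq2^{\omega(G)^c}$.
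\end{enumerate}
\end{theorem}

In Section~\ref{sec:color} we construct the coloring behind the upper bounds, and in Section~\ref{sec:tm} we deduce Theorem~\ref{thm:tm}. Theorems~\ref{thm:weak} and~\ref{thm:strong} are proved in Sections~\ref{sec:weak} and~\ref{sec:strong}. Section~\ref{sec:ex} contains the examples that complete the proofs of Theorems~\ref{thm:radius} and~\ref{thm:growth}.

\section{Definitions and notations}\label{sec:prelim}
Graphs are finite and simple. A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under subgraphs. If $\CC$ is hereditary and $r\geq1$, then $\ITM_r(\CC)=\{H\mid H^{(r)}\in\CC\}$, and this class is monotone. We write $R(a,b)$ for the Ramsey number.

The \emph{tree-depth} of $G$ is the least number of levels of a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. We use the following standard facts \cite{Sparsity}. Tree-depth does not increase under taking minors. An $n$-vertex graph of tree-depth at most $p$ has at most $(p-1)n$ edges, and $K_{p+1}$ has tree-depth $p+1$. A coloring is \emph{$(p+1)$-centered} if every connected subgraph that receives at most $p$ colors has a color appearing on exactly one of its vertices. Such a coloring is a $\chi_p$-coloring.

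Suppose that $V(G)$ is linearly ordered. For $u\leq v$, let $\delta(v,u)$ be the distance from $v$ to $u$ in the subgraph induced by $\{x\mid x\geq u\}$, and let
\[
W_r(v)=\{u\leq v\mid \delta(v,u)\leq r\}.
\]
The \emph{weak coloring number} $\wcol_r(G)$ is the minimum over all orders of $\max_v|W_r(v)|$ \cite{KY}. Note that $v\in W_r(v)$ and that $\wcol_0(G)=1$.

The next two lemmas are variants of known inequalities (see \cite{JNO,Sparsity,Zhu}). We include proofs because the exact lengths of the paths matter here.

\begin{lemma}\label{lem:lower}
Let $p\geq2$ and $K=\chi_p(G)$. Then $\ad(\TM_{p-2}(G))\leq 2pK^p$ and $\chi(\TM_{p-1}(G))\leq 2pK^{p+1}$.
\end{lemma}
\begin{proof}
Fix a $\chi_p$-coloring of $G$ with $K$ colors. Suppose that $G$ contains a subdivision of $H$ in which the path of each edge, ends included, sees at most $p$ colors. Sort the edges of $H$ into at most $K^p$ groups according to these sets of colors. Each group forms a minor of a graph of tree-depth at most $p$. Hence $\ad(H)\leq2(p-1)K^p$.

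This applies to every $H\in\TM_{p-2}(G)$. If $H\in\TM_{p-1}(G)$, it applies to every subgraph of $H$ whose vertices have the same color in $G$. So each of the $K$ colors induces a $2pK^p$-colorable subgraph of $H$.
\qed\end{proof}

\begin{lemma}\label{lem:wcol}
Let $r\geq1$ and $D=\ad(\TM_{r-1}(G))$. Then $\wcol_r(G)\leq(1+rD)^{r^3}$.
\end{lemma}
\begin{proof}
For $v\in S\subseteq V(G)$, a \emph{fan} from $v$ to $S$ is a set of paths of length at most $r$ from $v$ to $S\setminus\{v\}$ that have no internal vertex in $S$ and pairwise share only $v$. Let $A=rD(1+rD)^{r-1}$. We show that every nonempty $S$ contains a vertex all of whose fans to $S$ have size at most $A$.

Fix a largest fan $\mathcal F_v$ for each $v\in S$, and let $S_0=S$. For $0\leq i<r$, take a maximal family $\mathcal P_i$ of internally disjoint paths of length at most $r$ that join distinct pairs of vertices of $S_i$ and have no internal vertex in $S_i$. Let $S_{i+1}$ be obtained from $S_i$ by adding the vertices of these paths. We have $|\mathcal P_i|\leq D|S_i|/2$, hence $|S_{i+1}|\leq(1+rD)|S_i|$.

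For $P\in\mathcal F_v$, let $P_i$ be the segment of $P$ from $v$ to its first vertex in $S_i\setminus\{v\}$. The lengths of $P_0,\dots,P_r$ are non-increasing and lie between $1$ and $r$, so $P_i=P_{i+1}$ for some $i<r$. By maximality, some path of $\mathcal P_i$ then has the same ends as $P_i$. Charge $P$ to that path. Each member of each $\mathcal P_i$ is charged at most twice, so
\[
\sum_{v\in S}|\mathcal F_v|\leq\sum_{i<r}D|S_i|\leq A|S|,
\]
as required.

Now order $V(G)$ from last to first, each time choosing such a vertex in the set $S$ of remaining vertices. This order shows that the $r$-admissibility of $G$ (defined as in \cite{Sie}) is at most $A+1\leq(1+rD)^r$. Finally, $\wcol_r(G)$ is at most the $r$-admissibility raised to the power $r^2$ (\cite{Dv13,KY}, see \cite[Section 2]{Sie}).
\qed\end{proof}

\section{Centered colorings from radius $p$}\label{sec:color}
We color each vertex by a description of its weakly reachable set. Li and Yang \cite{LY} record the auxiliary colors of the vertices in this set and the distances to them, and use that distances change by at most one along an edge. We use both ideas. At radius $p$, however, the auxiliary colors no longer identify the vertices of a reachable set. We therefore also record how these sets fit together, in the spirit of quantifier elimination for sparse graphs \cite{DKT}, and we argue by induction on sets of colors.

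\begin{lemma}\label{lem:core}
Let $p\geq2$, and let $V(G)$ be ordered so that $|W_{p-1}(v)|\leq m$ for all $v$. Let $c$ be a coloring with $k$ colors such that $c(u)\neq c(v)$ whenever $u\in W_p(v)\setminus\{v\}$. Then $G$ has a $(p+1)$-centered coloring with at most $(2pk)^m(m+1)^{m^2}$ colors.
\end{lemma}
\begin{proof}
Write $W=W_{p-1}$, and list $W(v)$ as $w_1(v)<w_2(v)<\dots<w_{|W(v)|}(v)=v$. The \emph{type} $\tau(v)$ consists of
\begin{itemize}
\item the sequence of pairs $\bigl(c(w_i(v)),\,\delta(v,w_i(v))\bigr)$, for $1\leq i\leq|W(v)|$, and
\item the set of triples $(i,j,l)$ such that $w_j(w_i(v))=w_l(v)$.
\end{itemize}
There are at most $m(pk)^m\leq(2pk)^m$ possible sequences, and each pair $(i,l)$ occurs with at most one $j$. So the number of types is at most $(2pk)^m(m+1)^{m^2}$. The type of $v$ determines $c(v)$, hence adjacent vertices have different types. We show that $\tau$ is $(p+1)$-centered.

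Let $H$ be a connected subgraph of $G$ with at most $p$ types. Let $Q$ be the graph whose vertices are these types, two of them being adjacent if some edge of $H$ has its ends of these two types. Then $Q$ is connected. A set $S\subseteq V(Q)$ is \emph{connected} if $Q[S]$ is, and $H_S$ denotes the subgraph of $H$ induced by the vertices with type in $S$. The graph $H_S$ need not be connected, even if $S$ is.

A \emph{pointer} on $S$ is a map $\pi:V(H_S)\to V(G)$ such that
\begin{enumerate}[(P1)]
\item $\pi(v)=w_i(v)$, where the index $i$ depends only on $\tau(v)$;
\item $\pi(u)=\pi(v)$ for every edge $uv$ of $H_S$.
\end{enumerate}
A \emph{root} of $\pi$ is a type $\rho\in S$ such that $\pi(v)=v$ for all vertices $v$ of $H$ of type $\rho$. It suffices to find a pointer on $V(Q)$ that has a root. Indeed, such a pointer is constant on $H$ by (P2), so $H$ has only one vertex of the root type.

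\medskip\noindent\textbf{Claim 1.} \emph{Let $\pi,\pi'$ be pointers on a connected set $T$. If $\pi(v)\leq\pi'(v)$ holds for one vertex $v$ of $H_T$, then it holds for all of them.}

\smallskip
By (P1), whether the inequality holds depends only on $\tau(v)$. By (P2), the answer is the same for adjacent types. This proves Claim 1.

\medskip\noindent\textbf{Claim 2.} \emph{Let $\pi$ be a pointer with a root on a connected set $T$, and let $\rho\in V(Q)\setminus T$. Suppose that $H$ has an edge $xy$ with $\tau(x)\in T$, $\tau(y)=\rho$ and $y\leq\pi(x)$. Then there is a pointer $\pi'$ on $T$ such that $\pi'(x')=y'$ for every edge $x'y'$ of $H$ with $\tau(x')\in T$ and $\tau(y')=\rho$.}

\smallskip
Note that $|T|\leq p-1$. The number $\delta(v,\pi(v))$ depends only on $\tau(v)$, vanishes on the root type, and changes by at most one along an edge of $H_T$. So it is at most $|T|-1\leq p-2$. Since $y\leq\pi(x)$ and $y$ is adjacent to $x$, we get $\delta(\pi(x),y)\leq p-1$. Hence $y=w_j(\pi(x))$ for some $j$.

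For $s\leq p-1$, call a vertex $v$ of $H_T$ \emph{$s$-good} if $z=w_j(\pi(v))$ is defined, belongs to $W_s(v)$, and satisfies $c(z)=c(y)$. If $v$ is $s$-good, then by (P1) and the definition of types, every vertex of $H$ of the same type is $s$-good, and $z$ has the same index for all of them.

The vertex $x$ is $1$-good. Suppose that $uv$ is an edge of $H_T$ and that $u$ is $s$-good with $s\leq p-2$. Then $z=w_j(\pi(u))=w_j(\pi(v))$ satisfies $z\leq v$ and $\delta(v,z)\leq s+1$, so $v$ is $(s+1)$-good. Every type of $T$ is at distance at most $p-2$ from $\tau(x)$ in $Q[T]$. Therefore every vertex of $H_T$ is $(p-1)$-good, and $\pi'(v)=w_j(\pi(v))$ defines a pointer on $T$.

Let $x'y'$ be an edge as in the claim, and let $z=\pi'(x')$. A path witnessing $z\in W(x')$, followed by the edge $x'y'$, is a walk of length at most $p$ from $z$ to $y'$ whose smallest vertex is $z$ or $y'$. So $z\in W_p(y')$ or $y'\in W_p(z)$. As $c(z)=c(y)=c(y')$, we conclude that $z=y'$. This proves Claim 2.

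\medskip\noindent\textbf{Claim 3.} \emph{Every nonempty connected set $S\subseteq V(Q)$ has a pointer with a root.}

\smallskip
We use induction on $|S|$. If $|S|=1$, then $H_S$ has no edge and the identity works. Let $|S|\geq2$, and fix a pointer $\pi_T$ with a root $\rho_T$ on each nonempty connected set $T\subsetneq S$.

Call $\rho\in S$ \emph{low} if, for every component $T$ of $Q[S]-\rho$, the graph $H$ has an edge $xy$ with $\tau(x)\in T$, $\tau(y)=\rho$ and $y\leq\pi_T(x)$. If $\rho$ is low, apply Claim 2 to each of these components and map each vertex of type $\rho$ to itself. This gives a pointer on $S$ with root $\rho$. It remains to find a low type.

Choose $\sigma\in S$ such that $S'=S\setminus\{\sigma\}$ is connected, and put $\pi=\pi_{S'}$ and $\rho=\rho_{S'}$. Take an edge $ab$ of $H$ with $\tau(a)\in S'$ and $\tau(b)=\sigma$. If $b\leq\pi(a)$, then $\sigma$ is low. So assume that $\pi(a)<b$. We show that $\rho$ is low.

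Let $T$ be a component of $Q[S]-\rho$. If $\rho_T=\sigma$ and $\tau(a)=\rho$, then $a=\pi(a)<b=\pi_T(b)$, and $ba$ is the required edge. Otherwise there is a vertex $v$ of $H$ with
\[
\tau(v)\in T\setminus\{\sigma\}\qquad\text{and}\qquad\pi(v)\leq\pi_T(v).
\]
Indeed, if $\rho_T\neq\sigma$, then any vertex $v$ of type $\rho_T$ satisfies $\pi(v)\leq v=\pi_T(v)$. If $\rho_T=\sigma$ and $\tau(a)\neq\rho$, then $\tau(a)\in T$ and $\pi(a)<b=\pi_T(b)=\pi_T(a)$, so we can take $v=a$.

Let $T'\subseteq T$ be the component of $Q[S']-\rho$ containing $\tau(v)$. Since $S'$ is connected, $H$ has an edge $xy$ with $\tau(x)\in T'$ and $\tau(y)=\rho$. Both $\pi$ and $\pi_T$ restrict to pointers on $T'$. By Claim 1,
\[
y=\pi(y)=\pi(x)\leq\pi_T(x).
\]
Hence $\rho$ is low. This proves Claim 3 and the lemma.
\qed\end{proof}

Given an order witnessing $\wcol_p(G)\leq m$, a greedy coloring provides $c$ with $k=m$. Hence we have the following.

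\begin{corollary}\label{cor:wcolp}
If $p\geq2$ and $\wcol_p(G)\leq m$, then $\chi_p(G)\leq(2pm)^m(m+1)^{m^2}$.
\end{corollary}

\section{$\chi_p$ and shallow topological minors}\label{sec:tm}
Lemma~\ref{lem:core} does not require the sets $W_p(v)$ to be small. It only requires the coloring $c$, which we now obtain from a bound on the chromatic number of subdivided graphs.

\begin{lemma}\label{lem:base}
Let $p,h\geq2$, and let $V(G)$ be ordered so that $|W_{p-1}(v)|\leq m$ for all $v$. Assume either that $\chi(\TM_{p-1}(G))\leq h$, or that $p\geq3$ and $\chi(\ITM_{p-1}(G))\leq h$. Then there is a coloring $c$ with at most $m^2h^{pm^3}$ colors such that $c(u)\neq c(v)$ whenever $u\in W_p(v)\setminus\{v\}$.
\end{lemma}
\begin{proof}
Write $W=W_{p-1}$. Color $G$ greedily with $m^2$ colors so that each vertex $v$ differs in color from all other vertices of $\bigcup_{y\in W(v)}W(y)$. This set contains $W(v)$. Fix a color class $U$. Let $J$ be the graph on $U$ in which $u<v$ are adjacent if $u\in W_p(v)$. It suffices to show that $\chi(J)\leq h^{pm^3}$.

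For each edge $uv$ of $J$ with $u<v$, choose a shortest path $P_{uv}$ from $v$ to $u$ among the vertices $x\geq u$. This path is induced, and it has length exactly $p$ because $u\notin W(v)$. All its internal vertices are larger than $v$. Otherwise the smallest internal vertex $y$ would satisfy $y\in W(v)$ and $u\in W(y)$, contrary to the choice of $U$. Consequently $u,v\in W(y)$ for every internal vertex $y$ of $P_{uv}$. It follows that no internal vertex belongs to $U$, and that each vertex of $G$ is internal to at most $\binom m2$ of the chosen paths.

Draw an arc from a chosen path $P$ to another one $P'$ if $P$ has an internal vertex $y$ such that $W(y)$ contains an internal vertex of $P'$. Two paths whose interiors meet or are adjacent are joined by an arc. The out-degrees are at most $(p-1)m^3/2$, so the paths can be partitioned into at most $pm^3$ families that span no arc. Each family defines a spanning subgraph $J_i$ of $J$. Together with $U$, the family forms a copy of $J_i^{(p-1)}$ in $G$.

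If $p\geq3$, this copy is induced. Indeed, $U$ is stable, the paths are induced, and there is no edge between their interiors. Suppose that an internal vertex $y$ of $P_{uv}$ has a neighbor $z\in U\setminus\{u,v\}$. Some end $x$ of $P_{uv}$ is at distance at most $\lfloor p/2\rfloor\leq p-2$ from $y$ along $P_{uv}$. We get a path of length at most $p-1$ from $x$ to $z$ whose internal vertices are larger than $x$. Then $x\in W(z)$ or $z\in W(x)$, contrary to the choice of $U$.

Under either assumption, $\chi(J_i)\leq h$ for every $i$. The product of these colorings is a proper coloring of $J$.
\qed\end{proof}

\begin{pftm}
The lower bound follows from Lemma~\ref{lem:lower}. For the upper bounds, Lemma~\ref{lem:wcol} gives $m=\wcol_{p-1}(G)\leq(1+pD)^{p^3}$. By Lemmas~\ref{lem:base} and~\ref{lem:core},
\[
\chi_p(G)\leq\bigl(2pm^2h^{pm^3}\bigr)^m(m+1)^{m^2}=h^{O(pm^4)}.
\]
This is at most $h^{(D+2)^c}$ for a suitable $c$ depending only on $p$.
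\qed\end{pftm}

For Corollary~\ref{cor:depth} we need a result of Dvo\v r\'ak.

\begin{lemma}[{\cite[Lemma 7]{Dv08}}]\label{lem:dv08}
For every $k$, every graph of sufficiently large average degree has a subgraph $H^{(1)}$ with $\chi(H)\geq k$.
\end{lemma}

\begin{pfdepth}
If $H^{(1)}\in\TM_{p-2}(G)$, then $H\in\TM_{2p-3}(G)$. So by Lemma~\ref{lem:dv08}, $\ad(\TM_{p-2}(G))$ is bounded by a function of $\chi(\TM_{2p-3}(G))$. Since $p-1\leq2p-3$, Theorem~\ref{thm:tm} gives the result for $r\geq2p-3$.

Now let $r\leq2p-4$ and $G=K_{n,n}^{(p-2)}$. By Lemma~\ref{lem:lower}, $\chi_p(G)$ tends to infinity with $n$. Let $H\in\TM_r(G)$. The vertices of degree at least $3$ in $H$ are vertices of $K_{n,n}$. Two of them on the same side are at distance $2p-2>r+1$ in $G$, so they are not adjacent in $H$. Hence these vertices induce a bipartite subgraph of $H$, and $\chi(H)\leq3$.
\qed\end{pfdepth}

As $p-1<2p-3$ for $p\geq3$, the answer to Problem~\ref{pb:JNO} is negative for all these values of $p$.

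\section{Weakly $\chi_p$-bounded classes of graphs}\label{sec:weak}
We use the following four results. Here $C_4$-free means without $C_4$ as a subgraph.

\begin{lemma}[R\"odl \cite{Rodl}]\label{lem:rodl}
For every $k$, every graph of sufficiently large chromatic number has a triangle-free subgraph of chromatic number at least $k$.
\end{lemma}

\begin{lemma}[{K\"uhn and Osthus \cite[Theorem 2]{KO}}]\label{lem:KO}
For every $k$, every $C_4$-free graph $G$ of sufficiently large average degree satisfies $\ad(\ITM_1(G))\geq k$.
\end{lemma}

\begin{lemma}[Gir\~ao and Hunter \cite{GH}]\label{lem:GH}
For every $k$ there is $C$ such that, for all $s\geq2$, every graph of average degree at least $s^C$ contains $K_{s,s}$ as a subgraph or has a $C_4$-free induced subgraph of average degree at least $k$.
\end{lemma}

\begin{lemma}[{Dvo\v r\'ak \cite[Lemma 9]{Dv18}}]\label{lem:dv18}
Let $r,k,s\geq1$. If $\ad(\TM_0(G))\leq s$ and $\ad(\ITM_r(G))<k$, then $\ad(\TM_r(G))\leq\ad(\TM_{r-1}(G))+O((rks)^{12})$.
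\end{lemma}

The last three combine as follows.

\begin{lemma}\label{lem:poly}
Let $p\geq3$, and let $\CC$ be a hereditary class satisfying $(\ast_p)$. Then on $\CC$, $\ad(\TM_{p-2}(G))$ is bounded by a polynomial in $\bomega(G)$.
\end{lemma}
\begin{proof}
As $p\geq3$, we have $\ad(\ITM_1(\CC))<\infty$. By Lemma~\ref{lem:KO}, the $C_4$-free graphs in $\CC$ have bounded average degree. Applying Lemma~\ref{lem:GH} to the induced subgraphs of $G\in\CC$, we get $\ad(\TM_0(G))\leq(\bomega(G)+2)^C$ for a constant $C$. Now apply Lemma~\ref{lem:dv18} for $r=1,\dots,p-2$.
\qed\end{proof}

\begin{pfweak}
(ii)$\Rightarrow$(iii): This follows from Lemma~\ref{lem:poly} and the last sentence of Theorem~\ref{thm:tm}, in which $h$ is bounded on $\CC$.

(iii)$\Rightarrow$(i): If $\bomega(G)\geq j^2$, then $K_j^{(1)}$ is a subgraph of $G$. So $\bomega(G)$ is bounded by a function of $\omega(\TM_{p-1}(G))$.

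(i)$\Rightarrow$(ii): Write $\DD_r=\ITM_r(\CC)$. First let $1\leq r\leq p-1$ with $2(r+1)>p$, and let $H\in\DD_r$ be triangle-free. A path of length at most $p$ in $H^{(r)}$ between two vertices of $H$ is a single subdivided edge, and only vertices of $H$ can have degree $3$ or more. Hence $\omega(\TM_{p-1}(H^{(r)}))\leq3$. As $H^{(r)}\in\CC$, it follows from (i) that $\chi_p(H^{(r)})$ is bounded by a constant.

By Lemma~\ref{lem:lower}, the triangle-free graphs in $\DD_r$ thus have bounded chromatic number if $r=p-1$, and bounded average degree if $r\leq p-2$. Recall that $\DD_r$ is monotone. In the first case, Lemma~\ref{lem:rodl} gives $\chi(\DD_{p-1})<\infty$. In the second case $\ad(\DD_r)<\infty$, since every graph has a bipartite subgraph with at least half of its edges.

Suppose now that $(\ast_p)$ fails, and take the largest $r\leq p-2$ with $\ad(\DD_r)=\infty$. By the above, $2r+1\leq p-1$. If $H^{(1)}\in\DD_r$ then $H\in\DD_{2r+1}$, so Lemma~\ref{lem:dv08} gives $\chi(\DD_{2r+1})=\infty$. Therefore $2r+1\neq p-1$. Since $\DD_{2r+1}$ is monotone, we also have $\ad(\DD_{2r+1})=\infty$. This contradicts the choice of $r$.
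\qed\end{pfweak}

\section{Strongly $\chi_p$-bounded classes of graphs}\label{sec:strong}
If a hereditary class $\CC$ omits some complete bipartite graph, then it omits some $K_{t,t}$. Applying Ramsey's theorem to both sides of a complete bipartite subgraph, we see that every $G\in\CC$ satisfies
\begin{equation}\label{eq:ramsey}
\bomega(G)<R(\omega(G)+1,t)\leq(\omega(G)+1)^{t-1}.
\end{equation}
For the case $p=2$ we need one more result.

\begin{lemma}[Kwan, Letzter, Sudakov and Tran \cite{KLST}]\label{lem:KLST}
For every $k$, every $C_4$-free graph of sufficiently large average degree has an induced bipartite subgraph of average degree at least $k$.
\end{lemma}

\begin{pfstrong}
The equivalence (i)$\Leftrightarrow$(iii) follows from Theorem~\ref{thm:tm}, and (iv)$\Rightarrow$(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(v): The graphs $K_{t,t}$, and the graphs $H^{(r)}$ with $r\geq1$, are triangle-free. So (v) follows from Lemma~\ref{lem:lower}.

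(v)$\Rightarrow$(iv) for $p\geq3$: This follows from Theorem~\ref{thm:weak} and \eqref{eq:ramsey}.

(ii)$\Rightarrow$(iv) for $p=2$: Let $a$ bound $\chi_2$ on the triangle-free graphs in $\CC$. By Lemma~\ref{lem:lower}, the bipartite graphs in $\CC$ have bounded average degree. By Lemma~\ref{lem:KLST}, so do the $C_4$-free graphs in $\CC$. Lemma~\ref{lem:GH} and \eqref{eq:ramsey} then bound the degeneracy of $G\in\CC$, and hence $N=\chi(G)$, by a polynomial in $\omega(G)$.

We finish with the product argument of \cite[Proposition 1]{JNO}. Take a proper $N$-coloring of $G$. For each pair of its color classes, take a $\chi_2$-coloring with $a$ colors of the bipartite graph they induce. Color each vertex by its class together with the $N-1$ colors it has received. Any two of the new color classes lie within two color classes of one of the chosen $\chi_2$-colorings. Hence $\chi_2(G)\leq Na^{N-1}$.
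\qed\end{pfstrong}

\begin{pfpoly}
Since $q\geq3$, the class satisfies item (v) of Theorem~\ref{thm:strong} for $q$. By Lemma~\ref{lem:poly} and \eqref{eq:ramsey}, $\ad(\TM_{q-2}(G))$ is bounded by a polynomial in $\omega(G)$. By Lemma~\ref{lem:wcol}, so is $\wcol_{q-1}(G)$. Zhu's inequality \cite{Zhu} reads $\chi_p(G)\leq\wcol_{q-1}(G)$.
\qed\end{pfpoly}

\section{Examples}\label{sec:ex}
Both lower bounds come from one operation. It imitates the subdivision of the edges of a graph, but it shares each subdividing path among several copies of the graph.

Let $F$ be an oriented graph without isolated vertices, and let $d,t\geq1$. The graph $\Phi_{d,t}(F)$ is defined as follows.
\begin{itemize}
\item For each sequence $s$ of fewer than $d$ edges of $F$, including the empty sequence, take a copy $V_s$ of $V(F)$. These sets induce no edges.
\item For each sequence $s=(e_1,\dots,e_d)$ of $d$ edges, take a path $Z_s$ on $t$ new vertices. The \emph{$i$-th tail} and the \emph{$i$-th head} of $s$ are the copies in $V_{(e_1,\dots,e_{i-1})}$ of the tail and the head of $e_i$.
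\item Join the first vertex of $Z_s$ to the $d$ tails of $s$, and the last vertex of $Z_s$ to the $d$ heads of $s$.
\end{itemize}
When $t=1$ the orientation plays no role. We write $se$ for the sequence $s$ followed by the edge $e$. Let $B_s$ be the set of vertices of all $V_{s'}$ and $Z_{s'}$ such that $s$ is a prefix of $s'$ (possibly $s'=s$). For $|s|<d$ we have:
\begin{enumerate}[(B1)]
\item the neighbors of $B_s$ outside $B_s$ lie in sets $V_{s'}$ with $|s'|<|s|$;
\item $V_s$ is stable, the sets $B_{se}$ partition $B_s\setminus V_s$, there is no edge between two of them, and the only neighbors of $B_{se}$ in $V_s$ are the two ends of $e$.
\end{enumerate}

\begin{lemma}\label{lem:force}
Let $n,K\geq2$ and $d>nt\ln K$. For every coloring of $\Phi_{d,t}(F)$ with $K$ colors, there is a sequence $s$ with $|s|<d$ and the following property. For any set of at most $n$ edges of $F$, the two ends in $V_s$ of each of these edges can be linked through one of the paths $Z_{s'}$, so that the paths used are distinct and all carry the same sequence of colors.
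\end{lemma}
\begin{proof}
For $|s|\leq d$, let $\Sigma(s)$ be the set of color sequences of the paths $Z_{s'}$ contained in $B_s$. Then $1\leq|\Sigma(s)|\leq K^t$, and $\Sigma(se)\subseteq\Sigma(s)$. Suppose that for every $s$ with $|s|<d$ there is an edge $e$ with $|\Sigma(se)|\leq(1-1/n)|\Sigma(s)|$. Following such edges $d$ times, we reach a nonempty set of size at most $(1-1/n)^dK^t<1$, which is absurd.

So some $s$ with $|s|<d$ satisfies $|\Sigma(s)\setminus\Sigma(se)|<|\Sigma(s)|/n$ for all $e$. Any $n$ of the sets $\Sigma(se)$ then have a common element. Each path $Z_{s'}$ in $B_{se}$ links the ends of $e$ in $V_s$, and the sets $B_{se}$ are disjoint.
\qed\end{proof}

\subsection{Weak coloring numbers}
\begin{lemma}\label{lem:double}
For every $r\geq0$ we have $\wcol_{2r+1}(\Phi_{d,1}(F))\leq2d\,\wcol_r(F)+1$.
\end{lemma}
\begin{proof}
Order the sets $V_s$ by increasing $|s|$, order each of them according to an optimal order for $\wcol_r(F)$, and put the vertices of the paths $Z_s$ last. Let $u\in W_{2r+1}(v)\setminus\{v\}$, and let $P$ be a witnessing path. The last vertices form a stable set, so $u\in V_s$ for some $s$. By (B1), $P$ lies in $B_s$.

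By (B2), the vertices of $P$ in $V_s$ form, in their order along $P$, a path of $F$ of length at most $r$. This path starts at some vertex $y$ and ends at its smallest vertex $u$. So $y$ leaves at most $\wcol_r(F)$ choices for $u$. Moreover, either $y=v$, or $v\in B_{se}$ and $y$ is an end of $e$ in $V_s$. Given $v$, this leaves at most $2d$ choices for $y$.
\qed\end{proof}

\begin{pfradius}
(i): Placing the vertices of $K_n$ first shows that $\wcol_{p-1}(K_n^{(p-1)})\leq p+1$. By Lemma~\ref{lem:lower}, $\chi_p(K_n^{(p-1)})$ tends to infinity with $n$.

(iii): This is Zhu's inequality, and $K_m$ gives equality.

(ii): The upper bound is Corollary~\ref{cor:wcolp}. For the lower bound, let $K\geq2$ and put
\[
n=2^{p-1}\binom{p+1}{2},\qquad d=\lfloor n\ln K\rfloor+1,\qquad G_0=K_{Kp+1},\qquad G_{q+1}=\Phi_{d,1}(G_q).
\]
By Lemma~\ref{lem:double} and induction, $\wcol_{2^q-1}(G_q)\leq(2d+1)^q$.

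We claim that for $q\leq p-1$, every coloring of $G_q$ with $K$ colors (proper or not) contains a copy of $K_{p+1}^{(2^q-1)}$ that receives at most $q+1$ colors. For $q=0$ this is the pigeonhole principle. Given a coloring of $G_{q+1}$ with $q+1\leq p-1$, take $s$ as in Lemma~\ref{lem:force}. The colors on $V_s$ define a coloring of $G_q$, and the induction hypothesis provides a copy of $K_{p+1}^{(2^q-1)}$ for this coloring. The copy has at most $n$ edges. So its edges can be replaced by paths of length two in $G_{q+1}$ whose middle vertices are distinct and have the same color. This proves the claim.

In particular, every coloring of $G_{p-1}$ with $K$ colors contains a subdivision of $K_{p+1}$ with at most $p$ colors. This subgraph has tree-depth greater than $p$. Therefore
\[
\chi_p(G_{p-1})>K\qquad\text{and}\qquad\wcol_{2^{p-1}-1}(G_{p-1})\leq(2n\ln K+3)^{p-1}.
\]
It remains to take $K$ as large as possible subject to $(2n\ln K+3)^{p-1}\leq m$.
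\qed\end{pfradius}

These graphs also show that for $p\geq3$ the upper bound of Theorem~\ref{thm:tm} cannot be made polynomial. Indeed, let $H\in\TM_{p-1}(G)$ and let $v$ be the last vertex of $H$ in an order of $V(G)$. The paths representing the edges of $H$ at $v$ have distinct smallest vertices, all in $W_p(v)\setminus\{v\}$. Hence $h$ and $D$ are at most $2\wcol_p(G)$, which is $O((\log K)^{p-1})$ for $G=G_{p-1}$.

\subsection{Binding functions}
\begin{pfexp}
Let $\varepsilon=1/(2c)$. By the classical lower bounds on off-diagonal Ramsey numbers \cite{Spe}, there is an integer $a$ such that, for every large $d$, some graph $\Gamma_d$ on $\{1,\dots,d\}$ has clique number at most $d^\varepsilon$ and no stable set of size $a$.

Let $K$ be large, and put $t=p-2$, $n=p(p+1)$ and $d=\lfloor nt\ln K\rfloor+1$. Let $F=K_N^{(1)}$, with every edge oriented from a vertex of $K_N$ to a subdividing vertex. By Ramsey's theorem, we can choose $N$ so that every coloring of $F$ with $K$ colors contains a copy of $K_{p+1}^{(1)}$ with at most two colors.

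Let $H_K$ be obtained from $\Phi_{d,t}(F)$ as follows. For every sequence $s$ of length $d$ and every edge $ij$ of $\Gamma_d$, join the $i$-th and $j$-th tails of $s$, and join the $i$-th and $j$-th heads of $s$. Properties (B1) and (B2) still hold.

By Lemma~\ref{lem:force} and the choice of $N$, every coloring of $H_K$ with $K$ colors contains a subdivision of $K_{p+1}$ with at most $t+2=p$ colors. So $\chi_p(H_K)>K$. A clique of $H_K$ has at most two vertices on the paths $Z_s$, and its other vertices correspond to a clique of $\Gamma_d$. So $\omega(H_K)\leq d^\varepsilon+2$. For large $K$ we get $\chi_p(H_K)\geq2^{\omega(H_K)^c}$.

Let $\CC$ be the class of all induced subgraphs of the graphs $H_K$. We show that $\CC$ is strongly $\chi_p$-bounded, which also implies that $\omega(H_K)$ is unbounded. Let $G$ be an induced subgraph of $H_K$, and let $\varrho=R(\omega(G)+1,a)$. The tails of a sequence of length $d$ induce a copy of $\Gamma_d$ in $H_K$, so fewer than $\varrho$ of them belong to $G$. The same holds for its heads.

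In each $V_s$, call the copies of the vertices of $K_N$ \emph{tail vertices} and the others \emph{head vertices}. A path of $H_K$ from a tail vertex to a head vertex contains one of the paths $Z_s$ in its interior, so it has length at least $p-1$. Order the sets $V_s$ by increasing $|s|$, with tail vertices before head vertices in each set, and put the paths $Z_s$ last. Restrict this order to $G$.

Fix $v\in V(G)$, and choose a sequence $s^*$ of length $d$ such that $v$ lies on $Z_{s^*}$ or is a tail or a head of $s^*$. Let $u\in W_p(v)$, with witnessing path $P$ in $G$. If $u$ lies on a path $Z_s$, then so does all of $P$, and there are at most $t$ choices for $u$.

Otherwise $u\in V_s$ for some $s$, and $P$ lies in $B_s$ by (B1). Let $y$ be the first vertex of $P$ in $V_s$. By (B2), $y$ is a tail or a head of $s^*$, and it belongs to $G$. Also by (B2), consecutive vertices of $P$ in $V_s$ are adjacent in $F$, so they are at distance at least $p-1$ along $P$. As $2(p-1)>p$, the path $P$ has at most two vertices in $V_s$. Hence either $u=y$, or $y$ is a head vertex and $u$ is one of its two neighbors in $F$.

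Altogether $\wcol_p(G)\leq t+4\varrho$. By Corollary~\ref{cor:wcolp}, $\chi_p(G)$ is bounded by a function of $\omega(G)$.
\qed\end{pfexp}

\section{Conclusion}
Our characterizations by induced subdivisions stop short of the star chromatic number. The assumption $p\geq3$ is used in Lemma~\ref{lem:poly}, to bound the average degree, and in Lemma~\ref{lem:base}, to make the subdivisions induced. For $p=2$, the middle vertex of a path of length two may be adjacent to further branch vertices, and we do not know how to remove these edges while keeping the chromatic number large. The proof of Theorem~\ref{thm:growth}(ii) also needs $p\geq3$.

\begin{problem}
Let $\CC$ be a hereditary class that omits some complete bipartite graph and satisfies $\chi(\ITM_1(\CC))<\infty$. Is $\CC$ strongly $\chi_2$-bounded?
\end{problem}

\begin{problem}
Does every strongly $\chi_2$-bounded class have a polynomial binding function?
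\end{problem}

Finally, Theorem~\ref{thm:radius} shows that $\log f(m)$ lies between two powers of $m$ when $p\leq r<2^{p-1}$. The right exponent, as a function of $p$ and $r$, remains to be found.

\end{document}
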